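\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\langle w\rangle}

\title{Nield-Kuznetsov functions of complex parameter and argument:
uniform expansions with optimal exponentially small error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scorer function expansions are obtained for the complementary Nield-Kuznetsov
function and a companion solution of the inhomogeneous Weber equation. They hold
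for all complex values of the parameter $a\neq0$ and the argument $z$ with
$|a|+|z|^2$ large, including bounded $a$, the turning points and the Stokes
curves. The remainder is represented exactly and is bounded at every truncation
order. Once explicit parabolic cylinder terms are split off, optimal truncation
leaves an error $\cO(D^2e^{-D})$ relative to the size of the slowly varying
solution, where $D$ is explicit and comparable to $|a|+|z|^2$. The exponent $D$
is shown to be best possible. Corresponding results are deduced for Laplace
transforms of parabolic cylinder functions of complex order.
\end{abstract}

\noindent\textbf{Key words.} Parabolic cylinder functions, Scorer functions,
exponential asymptotics, Laplace transforms

\noindent\textbf{AMS subject classifications.} 33C10, 34E20, 34E05, 44A10

\section{Introduction}\label{sec1}

For $R=0,1$ let $W_R^{(0,3)}(a,z)$ be the solution of the inhomogeneous Weber
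equation
\begin{equation}\label{weber}
\frac{d^2y}{dz^2}+\Big(\frac14z^2-a\Big)y=z^R
\end{equation}
that is bounded in every sector $|\arg z|\le\frac12\pi-\delta$, $\delta>0$. For
$R=0$ this is the complementary Nield-Kuznetsov function $\hat N_W(a,z)$ of
Dunster \cite{NK}. Its negative differs by a homogeneous solution from the
Nield-Kuznetsov function $N_W(a,z)$, one of a family of functions that
originates in the study of flow through porous layers \cite{Nield}. The cases
$R=0,1$ together determine the Laplace transforms of the parabolic cylinder
functions $W(a,\pm t)$ and $U(a,t)$.

The main asymptotic result of \cite{NK}, Theorem 3.2 there, can be written as
\begin{equation}\label{dunster}
W_R^{(0,3)}(a,2\sqrt a\,w)=\frac{(2\sqrt a)^R}{a}
\Big\{\pi a^{2/3}\cA\,\Hi(-a^{2/3}\zeta)+\pi a^{-2/3}\cB\,\Hi'(-a^{2/3}\zeta)-\cG\Big\}.
\end{equation}
Here $\Hi$ is the Scorer function and $\zeta$ is an elementary function of $w$.
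The functions $\cA$, $\cB$, $\cG$ have Poincar\'e expansions in powers of
$a^{-2}$ as $a\to+\infty$, uniformly away from the cut $w\le-1$. The cut is
reached through a connection formula.

This result rests on \cite{ASI,UAP}. The general theory in \cite{ASI} admits a
large complex parameter, and it is remarked in \cite{UAP} that large complex $a$
could be treated in modified regions. For the homogeneous equation that case
goes back to Olver \cite{Olver59}. The error bounds of \cite{ASI,UAP} require
the parameter to be sufficiently large. They involve path integrals of the
coefficients, whose growth with the number of terms is left open. Two questions
therefore remain: whether one expansion can serve for the whole range
$|a|+|z|\to\infty$, and what accuracy it can reach. We answer both.

Let $\rho$ and $D$ be the distances from $z$ to the nearer and the farther of
the turning points $\pm2\sqrt a$, in the metric $|\frac14z^2-a|^{1/2}|dz|$. We
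shall use only the explicit formulas (\ref{rhoD}) for them. The quantity $D$
lies between two positive multiples of $|a|+|z|^2$. We retain $m$ terms of $\cA$
and $\cB$, and $n\ge m$ terms of a modified third series.
Theorem~\ref{main} shows that, for all complex $a\ne0$ and $z$ with $D\ge5$, the
function $W_R^{(0,3)}(a,z)$ is the sum of this approximation, explicit multiples
of parabolic cylinder functions, and an error of modulus at most
\begin{equation}\label{introbound}
Cn\,\frac{(|a|^{1/2}+|z|)^R}{|z^2-4a|+|a|^{1/3}}
\left\{\frac{(2m)!}{(\pi|a|)^{2m}}\,\frac{(2n-2m)!}{\rho^{2n-2m}}+\frac{(2n)!}{D^{2n}}\right\},
\end{equation}
where $C$ is an absolute constant. The case $m=0$ is the expansion in rational
functions. The case $m=n$ leads to (\ref{dunster}), which we obtain in a form
covering every $z$ and every phase of $a$, with bounds at all orders
(Corollary~\ref{corG}). In section~\ref{sec4} we choose $m$ and $n$ so that the
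factor in braces is $\cO(De^{-D})$, and prove that no choice gives a larger
exponent uniformly in the phase of $a$. Section~\ref{sec5} treats the Laplace
transforms.

We do not compute a numerical value of $C$. Also, the parabolic cylinder terms
are kept exact in (\ref{introbound}). They can be replaced by Airy expansions
when $|a|$ is large, at the cost of the error in Theorem~\ref{thmAB}, and by
their classical expansions \cite[Sect.~12.9]{DLMF} when $a$ is bounded.

The proofs draw on several known ideas. Stieltjes transforms for remainders are
due to Boyd \cite{Boyd90} and to Berry and Howls \cite{BH}, and our two-index
truncation is an analogue of the first hyperasymptotic level of \cite{BH}. The
closest results of this kind for an inhomogeneous equation are those of Nemes
\cite{Nemes} on the Anger-Weber function, with a positive ratio of argument to
order. Exact coefficient functions at a turning point were studied by Boyd
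\cite{Boyd87} and Baldwin \cite{Baldwin}, and resurgence of the uniform
expansion of Bessel functions by Howls and Olde Daalhuis \cite{HO}. In
\cite{DGS} information is carried to a turning point by Cauchy's formula. We use
the maximum principle in the same spirit on a whole half-plane, so that the
Liouville-Green approximation is needed on one straight line only.

Throughout, $C$ denotes positive absolute constants, $f\asymp g$ means
$C^{-1}|g|\le|f|\le C|g|$, and $\delta$ is a small positive number. We write
\[
\mu=\tfrac14+\tfrac12R,\qquad \omega=e^{2\pi i/3},\qquad \wt=1+|w|,
\]
and usually suppress the dependence on $R$.

\section{Fundamental solutions and connection formulas}\label{sec2}

We first construct $W_R^{(0,3)}(a,z)$ for complex $a$.

\begin{lemma}\label{lemint}
For $a\in\mathbb C$ and $|\arg z|<\frac14\pi$,
\begin{equation}\label{int}
W_R^{(0,3)}(a,z)=z^R\int_0^\infty e^{a\arctan\tau-z^2\tau/4}(1+\tau^2)^{\mu-1}\,d\tau .
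\end{equation}
This function is entire in $a$ and $z$, and is the only solution of
(\ref{weber}) bounded on both rays $\arg z=\pm\frac18\pi$.
\end{lemma}

\begin{proof}
Call the integral $F(x)$, where $x=\frac14z^2$. Integrating the $\tau$
derivative of $e^{a\arctan\tau-x\tau}(1+\tau^2)^\mu$ over $(0,\infty)$ gives
$xF''+2\mu F'+(x-a)F=1$. Thus $z^RF$ solves (\ref{weber}), and so extends to an
entire function. Rotating the path within $|\arg\tau|<\frac12\pi$ shows that it
is $\cO(z^{R-2})$ for $|\arg z|\le\frac12\pi-\delta$. Of the homogeneous
solutions $U(\pm ia,ze^{\mp\pi i/4})$, one is exponentially small and the other
exponentially large on $\arg z=\frac18\pi$, and the roles are reversed on
$\arg z=-\frac18\pi$. This gives uniqueness.
\end{proof}

For $p$ on the Riemann surface of the logarithm define $Y(p,w)$ by
\begin{equation}\label{Ydef}
W_R^{(0,3)}(a,2\sqrt a\,w)=-a^{-1}(2\sqrt a)^R\,Y(p,w),\qquad p=ae^{\pi i/2}.
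\end{equation}
It has period $4\pi$ in $\arg p$ and satisfies
\begin{equation}\label{ode}
\frac1{4p^2}\frac{d^2Y}{dw^2}+(1-w^2)Y=w^R .
\end{equation}
We also need
\begin{equation}\label{Y0}
Y_0(p,w)=pw^R\int_0^1\Big(\frac{1-t}{1+t}\Big)^{p/2}(1-t^2)^{\mu-1}e^{pw^2t}\,dt ,
\end{equation}
which is a Laplace transform of an integral of Mehler's kernel. It continues to
a single-valued meromorphic function of $p$, with poles only on the negative
real axis. Finally, put
\begin{gather}
H_\pm(p,w)=c(p)e^{\mp\pi i(2p+1)/4}\,U(p,\mp2i\sqrt p\,w),\qquad
c(p)=p^{1-R/2}\,2^{\mu+(p-1)/2}\,\Gamma(\mu+\tfrac12p),\label{Hdef}\\
Y_{\pm1}=Y_0-H_\pm,\qquad q=q(p)=(-1)^Rie^{\pi ip}.\label{qdef}
\end{gather}
The functions $H_\pm$ solve the homogeneous form of (\ref{ode}), and by
\cite[Eq.~12.2.17]{DLMF}
\begin{equation}\label{Hdiff}
H_--H_+=\frac{i\sqrt{2\pi}\,c(p)}{\Gamma(\frac12+p)}\,U(-p,2\sqrt p\,w).
\end{equation}

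The next lemma extends connection formulas of \cite{UAP,NK} to a complex
parameter. We omit the argument $w$.

\begin{lemma}\label{lemconn}
With the right-hand sides evaluated at $p$,
\begin{equation}\label{conn}
Y(p)=Y_1,\quad Y(pe^{\pi i})=Y_{-1},\quad
Y(pe^{-\pi i})=Y_0-qH_+,\quad Y(pe^{2\pi i})=Y_0-q^{-1}H_- .
\end{equation}
Moreover, if $p^*=pe^{-\pi i}$, then
\begin{gather}
Y_{-1}(p^*)=Y_1(p),\qquad Y_1(p^*)=Y_0(p)-qH_+(p),\label{Ystar}\\
H_-(p^*)-H_+(p^*)=(1-q)H_+(p),\qquad (1+q)H_-(p^*)=H_+(p)-H_-(p).\label{Hstar}
\end{gather}
\end{lemma}

\begin{proof}
The substitution $t=i\tau$ in (\ref{int}) shows that $Y(p)$ is given by
(\ref{Y0}) with upper limit $i\infty$. Continue to $\arg p=0$,
$\arg w=\frac12\pi$, while rotating the path onto the upper side of the positive
real axis. The segment $(0,1)$ contributes $Y_0$. On $(1,\infty)$ we have
$\arg(1-t)=-\pi$, and \cite[Eqs.~13.4.4, 12.7.14]{DLMF} give
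\[
x^R\int_1^\infty(t-1)^{\mu+p/2-1}(t+1)^{\mu-p/2-1}e^{-x^2t/4}\,dt
=2^{3\mu-1+p/2}\,\Gamma(\mu+\tfrac12p)\,U(p,x).
\]
Taking $x=-2i\sqrt p\,w>0$, we see that this part contributes $-H_+$. The first
identity in (\ref{conn}) follows by analytic continuation, and the second is its
complex conjugate for $p>0$. The other two follow from these, because $Y_0$ is
single-valued, $H_-(pe^{-2\pi i})=qH_+(p)$ and $H_+(pe^{2\pi i})=q^{-1}H_-(p)$.

Next, (\ref{Ystar}) restates (\ref{conn}), and subtracting its two equations
gives the first part of (\ref{Hstar}). For the second, write
$H_+(p)-H_-(p)=Y(p^*e^{2\pi i})-Y(p^*e^{\pi i})$, apply (\ref{conn}) at $p^*$,
and use $q(p^*)q(p)=-1$.
\end{proof}

Let $Q$ be the closed first quadrant. Given $a\ne0$ and $z$, choose $\sqrt a$ so
that $w=z/(2\sqrt a)$ has $\Re w\ge0$. Conjugating $a$ and $z$ conjugates
$W_R^{(0,3)}(a,z)$, so we may suppose that $w\in Q$. Taking $\arg a$ modulo
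$4\pi$, write
\begin{equation}\label{reduce}
ae^{\pi i/2}=be^{\pi il},\qquad |\arg b|\le\tfrac12\pi,\qquad l\in\{-1,0,1,2\}.
\end{equation}
Then (\ref{Ydef}), (\ref{qdef}) and (\ref{conn}) express $W_R^{(0,3)}(a,z)$
through $H_\pm(b,w)$ and any one of the three functions $Y_j(b,w)$. It is
therefore enough to approximate one $Y_j$ at each point with
$|\arg b|\le\frac12\pi$ and $w\in Q$. The function $N_W$ is covered as well. It
solves (\ref{weber}) with right-hand side $-1$ and zero initial data, so with
$R=0$
\[
aN_W(a,z)=Y_0(b,w)-Y_0(b,0)\,\frac{U(b,2i\sqrt b\,w)+U(b,-2i\sqrt b\,w)}{2U(b,0)} .
\]

\section{Uniform asymptotic expansions}\label{sec3}

We begin with the variables that appear in the expansions. Let
\begin{equation}\label{sigma}
\sigma=\tfrac23(-\zeta)^{3/2}=2\int_w^1\sqrt{1-t^2}\,dt=\arccos w-w\sqrt{1-w^2},
\qquad \phi=\Big(\frac{\zeta}{w^2-1}\Big)^{1/4}.
\end{equation}
Here $\sigma$, $-\zeta$ and $\phi$ are positive on $(0,1)$, continuous in $Q$,
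and defined in the fourth quadrant by conjugation. On tracing the boundary one
sees that $\sigma$ maps $Q$ one-to-one onto the union of the half-plane
$\Re\sigma\le0$ and the half-strip $0\le\Re\sigma\le\frac12\pi$,
$\Im\sigma\le0$. Thus $-\frac32\pi\le\arg\sigma\le0$ in $Q$, where we put
$\arg\sigma=0$ at $w=1$. For $\Re w\ge0$ the functions $\zeta$ and $\phi$ are
analytic, $\phi\ne0$, and
\begin{equation}\label{sigsize}
\sigma\asymp|1-w^2|^{3/2}\quad(|w|\le2),\qquad \sigma\asymp w^2\quad(|w|\ge2).
\end{equation}
The argument of our Scorer and Airy functions is
\begin{equation}\label{Xdef}
X=p^{2/3}\zeta,\qquad \arg X=\pi+\tfrac23(\arg p+\arg\sigma).
\end{equation}

With indices modulo 3, let $y_j(X)=\pi\omega^j\Hi(\omega^jX)$. From
\cite[Sect.~9.12]{DLMF} we have
\begin{gather}
h_\pm:=y_0-y_{\pm1}=2\pi e^{\mp\pi i/6}\Ai(\omega^{\mp1}X),\qquad
h_--h_+=2\pi i\,\Ai(X),\label{hdef}\\
y_j(X)\sim-\sum_{k=0}^\infty\frac{(3k)!}{3^kk!\,X^{3k+1}}\qquad
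\big(X\to\infty,\ |\arg(-\omega^jX)|\le\tfrac23\pi-\delta\big),\label{yasy}
\end{gather}
and (\ref{yasy}) may be differentiated. We note the following rule, which is
immediate from the definition of $y_j$:
\begin{equation}\label{shift}
p\to p^*\ \text{ changes $j$ to $j-1$ in }\ p^{2/3}y_j(X)\ \text{ and in }\ p^{-2/3}y_j'(X).
\end{equation}
For $|\arg p|\le\frac12\pi$, the standard bounds for $\Ai$ and $\Ai'$ on the
principal sheet give
\begin{equation}\label{hbound}
(1+|X|)^{1/4}|h_\pm(X)|+(1+|X|)^{-1/4}|h_\pm'(X)|\le C\,|e^{\mp ip\sigma}| .
\end{equation}
This holds with both signs when $\Re w=0$, and with the upper signs throughout
$Q$.

For $\Re w\ge0$ we now define coefficient functions $\cA(p,w)$, $\cB(p,w)$ and
$\cG(p,w)$. Write
\begin{equation}\label{Tdef}
Ty=p^{2/3}\cA\,y(X)+p^{-2/3}\cB\,y'(X),
\end{equation}
and require that $Th_\pm=H_\pm$ and $\cG=Y_0-Ty_0$. The Wronskian of $h_+$ and
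$h_-$ is $-2\pi i$, so
\begin{equation}\label{cramer}
\cA=\frac{H_-h_+'-H_+h_-'}{2\pi i\,p^{2/3}},\qquad
\cB=\frac{p^{2/3}(H_+h_--H_-h_+)}{2\pi i},\qquad
Y_j=\cG+Ty_j\quad(j=0,\pm1).
\end{equation}
Conjugating $p$ and $w$ conjugates $\cA$, $\cB$ and $\cG$. To allow for small
$p$ we use the weight $\kappa(r)=(1+1/r)^{\mu-1/2}$, which satisfies
\begin{equation}\label{kappa}
\kappa(rx)\le\kappa(r)\max(x^{1/4},x^{-1/4})\qquad(r,x>0).
\end{equation}

\begin{lemma}\label{lembound}
Let $|\arg p|\le\frac12\pi$ and $\Re w\ge0$. Then
\begin{equation}\label{AB0}
\wt^{1/6}|\cA|+|p|^{-1}\wt^{5/6}|\cB|\le C\kappa(|p|).
\end{equation}
If also $|p|\ge1$, then $|\cG|\le C|p|\wt$.
\end{lemma}

\begin{proof}
By continuity we may assume $|\arg p|<\frac12\pi$. First let $w=iv$ with $v$
real. Then $\sigma=\frac12\pi-i\eta$ with $\eta=2\int_0^v\sqrt{1+x^2}\,dx$, and
$t:=|p|\wt^2\asymp|X|^{3/2}$. We claim that
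\begin{equation}\label{Hbound}
|H_\pm|\le C\kappa(|p|)\,|p|^{3/4}(1+t)^{-1/4}\,|e^{\mp ip\sigma}| .
\end{equation}
On the real $v$ axis $\Re(p\eta)$ is monotonic and the Liouville-Green
error-control function has finite variation. For $|p|\ge1$,
\cite[Chap.~6, Thm.~11.1]{Olver} and matching at $v=+\infty$ therefore give,
uniformly in $v$,
\[
U(p,2\sqrt p\,v)=2^{-1/2}p^{-p/2-1/4}e^{p/2}(1+v^2)^{-1/4}e^{-p\eta}\{1+\cO(p^{-1})\}.
\]
With Stirling's formula this becomes
\begin{equation}\label{LG}
H_\pm=\sqrt{\pi p}\,(1+v^2)^{-1/4}e^{\mp i(p\sigma+\pi/4)}\{1+\cO(p^{-1})\},
\end{equation}
which implies (\ref{Hbound}). For $|p|\le1$ put $x=2\sqrt p\,|v|$. By
\cite[Eqs.~12.9.1, 12.9.3]{DLMF},
\[
|U(p,\pm x)|\le C(1+|x|)^{-1/2\mp\Re p}\,|e^{\mp x^2/4}| .
\]
Here $(1+|x|)^{\Re p}\asymp\wt^{\Re p}$, since $|p|^{1/2}\le(1+|x|)/\wt\le2$.
Also $|\eta|=v^2+\ln\wt+\cO(1)$ and $c(p)\asymp\kappa(|p|)|p|^{3/4}$. Hence
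(\ref{Hbound}) holds again.

Inserting (\ref{hbound}) and (\ref{Hbound}) in (\ref{cramer}) gives
\[
|\cA|\le C\kappa(|p|)\,|p|^{1/12}(1+t)^{-1/12},\qquad
|\cB|\le C\kappa(|p|)\,|p|^{17/12}(1+t)^{-5/12},
\]
and so (\ref{AB0}) holds on the imaginary axis. On that axis we also have
$|Y_0|\le C|p|\wt$ by (\ref{Y0}), and $|\arg(-X)|\le\frac23\pi$. In this sector
(\ref{hdef}) and (\ref{yasy}) give $|y_0|\le C$ and $|y_0'|\le C(1+|X|)^{1/4}$.
The bound for $\cG$ on the axis follows.

We extend these bounds to $\Re w\ge0$ by applying the Phragm\'en-Lindel\"of
principle to $(1+w)^{1/6}\cA$, $(1+w)^{5/6}\cB$ and $(1+w)^{-1}\cG$. It suffices
to check algebraic growth in $w$ for fixed $p$. Put $x=2\sqrt p\,w$. By
conjugation we may assume $0\le\arg x\le\frac34\pi-\delta$. For large $x$ we
have $\frac23X^{3/2}=\frac14x^2+\cO(\ln|x|)$, on the branch with
$\arg X=\frac43\arg x+o(1)$. Hence $H_+$, $h_+$ and $h_+'$ are bounded by a
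power of $|x|$ times $|e^{x^2/4}|$. By (\ref{Hdiff}) and (\ref{hdef}), the same
holds for $H_--H_+$, $h_--h_+$ and $h_-'-h_+'$ with $|e^{-x^2/4}|$. The
determinants in (\ref{cramer}) are unchanged when $H_-$, $h_-$ are replaced by
these differences, so $\cA$ and $\cB$ grow at most algebraically. So does
$\cG=Y_1-Ty_1$, by Lemma~\ref{lemint} and (\ref{yasy}).
\end{proof}

All our remainders will be integrals of the form
\begin{equation}\label{Idef}
I_n(J,\theta)=\frac1{\pi i\,b^{2n-2}}\int_0^{\infty e^{i\theta}}
\frac{p^{2n-1}J(p)}{p^2-b^2}\,dp\qquad(n\ge1,\ b\notin e^{i\theta}\mathbb R).
\end{equation}
They arise from the following version of the Cauchy-Heine formula. The jump of a
function across a ray means its limit from the anticlockwise side minus its
limit from the clockwise side.

\begin{lemma}\label{lemCH}
Let $F$ be an even function of $p\neq0$, analytic off finitely many lines
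$e^{i\theta_k}\mathbb R$ and continuous up to them from each side. Suppose that
its jump $J_k$ across $\arg p=\theta_k$ is exponentially small at infinity, that
$F=\cO(p)$ as $p\to\infty$, and that $F=\cO(|p|^{1/2-2n})$ as $p\to0$. Then
$F(b)-\sum_kI_n(J_k,\theta_k)$ is a polynomial in $b^{-2}$ of degree less than
$n$.
\end{lemma}

\begin{proof}
Apply Cauchy's formula in the variable $s=p^2$ to $s^{n-1}F$, on the slit
annulus $\epsilon<|s|<L$. The inner circle contributes $\cO(\epsilon^{1/4})$.
The contribution of the slits tends to $b^{2n-2}\sum_kI_n(J_k,\theta_k)$. On the
outer circle expand $(s-b^2)^{-1}$ in powers of $b^2/s$. The first $n$ terms
give a polynomial in $b^2$ of degree less than $n$, and the rest is
$\cO(L^{-1/2})$. A pointwise limit of such polynomials is another one.
\end{proof}

The next estimate is uniform as the pole approaches the path.

\begin{lemma}\label{lemI}
Let $k\ge0$ be an integer and $\varrho>0$. Let $(\gamma_1,\gamma_2)$ be
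$(\frac1{12},\frac34)$ or, if $k\ge1$, alternatively $(-\frac14,\frac54)$.
Suppose that $J$ is analytic for $p\ne0$ in a closed sector of opening
$\frac14\pi$ with one side $\arg p=\theta$, and that in this sector
\begin{equation}\label{Jhyp}
x^{2n}|J(p)|\le x^k(t^{\gamma_1}+t^{\gamma_2})\,e^{-\varrho x\cos(\arg p-\theta)},
\qquad x=|p/b|,\quad t=(1+\varrho)x .
\end{equation}
Then $|I_n(J,\theta)|\le C(k+1)^{\gamma_2-1/2}\,k!\,\varrho^{-k}$.
\end{lemma}

\begin{proof}
Let $\vartheta=\frac12(k+1)^{-1/2}$ and $\varrho'=\varrho\cos\vartheta$, and
note that $(\cos\vartheta)^{-k}\le C$. If $b$ or $-b$ is within an angle
$\frac12\vartheta$ of the path, rotate the path by $\vartheta$ into the sector.
This produces at most one residue term, of modulus $|J(\pm b)|$. In either case
$|p^2-b^2|\ge C^{-1}\vartheta|b|^2(1+x^2)$ on the final path. Thus
\[
|I_n|\le C\sum_{\gamma=\gamma_1,\gamma_2}(1+\varrho)^\gamma
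\left\{\frac1\vartheta\int_0^\infty\frac{x^{k+\gamma-1}e^{-\varrho'x}}{1+x^2}\,dx+e^{-\varrho'}\right\}.
\]
If $\varrho\ge1$, both terms in braces are at most
$C\vartheta^{-1}\Gamma(k+\gamma)\varrho^{-k-\gamma}$. For the second term this
follows from $u^\nu e^{-u}\le(\nu/e)^\nu$ and Stirling's formula. The result
then follows from $\Gamma(k+\gamma)\le C(k+1)^{\gamma-1}k!$. If $\varrho<1$,
split the integral at $x=1$. It is at most $C$ for $k=0$ and at most
$C\Gamma(k)\varrho^{-k}$ for $k\ge1$, which again suffices.
\end{proof}

We can now bound the remainders of $\cA$ and $\cB$ at all orders, with no lower
bound on $|b|$.

\begin{theorem}\label{thmAB}
There are functions $A_s(w)$ and $B_s(w)$, analytic for $\Re w>0$ and continuous
for $\Re w\ge0$, with $A_0=\phi$, such that the remainders
\[
\alpha_m=\cA(b,w)-\sum_{s<m}A_sb^{-2s},\qquad \beta_m=\cB(b,w)-\sum_{s<m}B_sb^{-2s}
\]
satisfy, for all $m\ge0$, $|\arg b|\le\frac12\pi$ and $\Re w\ge0$,
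\begin{equation}\label{ABm}
\wt^{1/6}|\alpha_m|+|b|^{-1}\wt^{5/6}|\beta_m|\le C\kappa(|b|)E_m(|b|),\qquad
E_m(r)=\frac{(m+1)^{3/4}(2m)!}{(\pi r)^{2m}} .
\end{equation}
\end{theorem}

\begin{proof}
The case $m=0$ is (\ref{AB0}), so let $m\ge1$. Put
$\Delta\cA=\cA(p)-\cA(p^*)$ and $\Delta\cB=\cB(p)-\cB(p^*)$, and let $\Delta$ be
the operator (\ref{Tdef}) with these coefficients. By (\ref{shift}), the
equations that define $\cA(p^*)$ and $\cB(p^*)$ read
\[
(T-\Delta)h_+=H_-(p^*)-H_+(p^*),\qquad (T-\Delta)(h_+-h_-)=H_-(p^*).
\]
Hence by (\ref{Hstar})
\begin{equation}\label{Delta}
\Delta h_+=qH_+,\qquad \Delta h_-=\frac{q}{1+q}\,(H_-+qH_+).
\end{equation}

Let $w=iv$ with $v\ge0$, and let $\frac14\pi\le\arg p\le\frac12\pi$. In this
sector $|1+q|\ge C^{-1}$, because $q(0)=\pm i$, $|q|<1$ elsewhere, and $q\to0$
at infinity. Also $|qe^{-ip\sigma}|\le|e^{ip\sigma}|$, because
$\Re(p\eta)\ge0$. So $q^{-1}\Delta h_\pm$ obey the bounds (\ref{Hbound}), and
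the calculation that gave (\ref{AB0}) yields
\[
\wt^{1/6}|\Delta\cA|+|p|^{-1}\wt^{5/6}|\Delta\cB|\le C\kappa(|p|)\,e^{-\pi\Im p}.
\]
Extend $\cA$ and $\cB$ from $\Re p>0$ as even functions of $p$. By (\ref{AB0})
and Lemma~\ref{lemCH}, they differ from polynomials in $b^{-2}$ of degree less
than $m$ by
\begin{equation}\label{ABrem}
\alpha_m=-I_m(\Delta\cA,\tfrac12\pi),\qquad \beta_m=-I_m(\Delta\cB,\tfrac12\pi).
\end{equation}
With $x=|p/b|$ and $t=(1+\pi|b|)x$ we have
$(1+x)\kappa(|p|)\le C\kappa(|b|)(t^{-1/4}+t^{5/4})$. This follows from
$t\asymp p$ if $|b|\ge1$, and from $t\asymp x$ and (\ref{kappa}) if $|b|\le1$.
Lemma~\ref{lemI} with $k=2m$ and $\varrho=\pi|b|$ now gives (\ref{ABm}), the
case $\Re b=0$ following by continuity. The polynomials are partial sums of a
single series, by uniqueness of asymptotic expansions. Conjugation gives the
case $v\le0$. By (\ref{LG}) we have $H_\pm\sim p^{2/3}\phi h_\pm$ as
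$p\to+\infty$, and so $A_0=\phi$ on the imaginary axis.

Finally, suppose that $(1+w)^{1/6}A_s$ has a bounded analytic extension to the
half-plane for $s<m$. Then $b^{2m}(1+w)^{1/6}\alpha_m$ is bounded and analytic
there. As $b\to+\infty$ it converges uniformly on the imaginary axis, and hence
uniformly in the half-plane. This extends $A_m$. The same induction applies to
$(1+w)^{5/6}B_m$. The maximum principle then gives (\ref{ABm}) for $\Re w\ge0$.
\end{proof}

A few more definitions are needed for the main result. Let $T_m$ be the operator
(\ref{Tdef}) with $\cA$ and $\cB$ replaced by the first $m$ terms of their
expansions, so that $T_0=0$. The formal solution $\sum G_sp^{-2s}$ of
(\ref{ode}) has the coefficients
\begin{equation}\label{Gs}
G_0=\frac{w^R}{1-w^2},\qquad G_{s+1}=\frac{G_s''}{4(w^2-1)} .
\end{equation}
Subtracting from it the expansion of $T_my_j$ given by (\ref{yasy}) defines
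coefficients $G_{s,m}(w)$:
\begin{equation}\label{Gsm}
\sum_{s=0}^\infty\frac{G_{s,m}}{p^{2s}}=\sum_{s=0}^\infty\frac{G_s}{p^{2s}}
+\sum_{s<m}\sum_{k=0}^\infty\frac{(3k)!}{3^kk!\,\zeta^{3k+1}p^{2s+2k}}
\Big(A_s-\frac{(3k+1)B_s}{\zeta p^2}\Big).
\end{equation}
For $s<m$ they do not depend on $m$. For $w\in Q$ set
\begin{equation}\label{rhoD}
\rho=|b\sigma|,\qquad D=|b|\,d(w),\qquad
d(w)=\begin{cases}|\pi-\sigma|&(\Im\sigma\le0),\\ \pi+|\sigma|&(\Im\sigma>0).\end{cases}
\end{equation}
The function $d$ is continuous on $Q$. Since $\Re\sigma\le\frac12\pi$ and
$|\sigma|\le\frac12\pi+2|w|+|w|^2$,
\begin{equation}\label{Dsize}
\max(\rho,\tfrac12\pi|b|)\le D\le\pi|b|+\rho\le5|b|\wt^2 .
\end{equation}
With (\ref{sigsize}) this shows that $D\asymp|a|+|z|^2$. The size of the slowly
varying solution is measured by
\[
M=\frac{\wt^R}{|1-w^2|+|b|^{-2/3}} .
\]
Lastly, let $\theta_1=-\frac12\pi-\arg\sigma$ and
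$\theta_2=\frac12\pi-\arg(\pi-\sigma)$, where $|\arg(\pi-\sigma)|<\frac12\pi$,
and put
\begin{equation}\label{jchi}
j=\begin{cases}-1&(\arg b<\theta_1-\pi),\\ 1&(\theta_1-\pi\le\arg b<\theta_1),\\
0&(\arg b\ge\theta_1),\end{cases}\qquad
\chi=\begin{cases}0&(\arg b\le\theta_2),\\ 1&(\arg b>\theta_2).\end{cases}
\end{equation}
By (\ref{Xdef}), this choice ensures that $|\arg(-\omega^jX)|\le\frac13\pi$ at
$p=b$.

\begin{theorem}\label{main}
Let $|\arg b|\le\frac12\pi$, $w\in Q$ and $D\ge5$. Let $n\ge1$ and
$0\le m\le n$, with $m=n$ if $w=1$. Then, with all functions evaluated at $p=b$,
\begin{equation}\label{expansion}
Y_j=\sum_{s=0}^{n-1}\frac{G_{s,m}(w)}{b^{2s}}+T_my_j+\chi qH_++\varepsilon_{n,m}(b,w),
\end{equation}
where
\begin{equation}\label{mainbound}
|\varepsilon_{n,m}|\le CnM\left\{\frac{(2m)!}{(\pi|b|)^{2m}}\,
\frac{(2n-2m)!}{\rho^{2n-2m}}+\frac{(2n)!}{D^{2n}}\right\}.
\end{equation}
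For $s<m$ the singularity of $G_{s,m}$ at $w=1$ is removable. If $\sigma$ is not
real and $b$ is not on a path of integration, then
\begin{equation}\label{exact}
\varepsilon_{n,m}=\begin{cases}
I_n\big((T-T_m)h_+,\theta_1\big)-I_n(qH_+,\theta_2)&(\Im\sigma<0),\\[2pt]
I_n\big((T-T_m)(h_--h_+),\theta_1-\pi\big)&(\Im\sigma>0).\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Assume first that $w$ is interior to $Q$, that $\sigma$ is not real, and that
$b$ is off the paths. For $|\arg p|\le\frac12\pi$ put
\[
F(p)=Y_j-T_my_j-\chi qH_+=\cG+(T-T_m)y_j-\chi qH_+,
\]
where $j$ and $\chi$ are determined by $\arg p$. Extend $F$ as an even function.

\emph{The jumps.} If $\Im\sigma<0$, then
$0<\arg(\pi-\sigma)<\pi+\arg\sigma<\pi$, and so
$-\frac12\pi<\theta_1<\theta_2<\frac12\pi$. The pair $(j,\chi)$ equals $(0,1)$
on $\arg p=\frac12\pi$ and $(1,0)$ on $\arg p=-\frac12\pi$. By (\ref{Ystar}) and
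(\ref{shift}), $F$ is continuous, and hence analytic, across the imaginary axis.
Its jumps are $J_1=(T-T_m)h_+$ at $\theta_1$ and $J_2=-qTh_+$ at $\theta_2$.

If $\Im\sigma>0$, then $\chi=0$ and $-\frac12\pi<\theta_1-\pi\le0$. Now $j=\pm1$
on $\arg p=\pm\frac12\pi$, and (\ref{Ystar}) and (\ref{shift}) again show that
there is no jump across the imaginary axis. The only jump is
$J_1=2\pi i(T-T_m)\Ai$ at $\theta_1-\pi$, and on this ray $X>0$.

Let $\theta$ be the direction of the ray that carries $J_1$, and let $r=|p|$.
Each ray is a side of a sector of opening $\frac14\pi$ contained in
$|\arg p|\le\frac12\pi$. In these sectors Theorem~\ref{thmAB} and the Airy
bounds give
\begin{equation}\label{Jbounds}
|J_1|\le CE_m(r)\,\Omega(r)\,e^{-r|\sigma|\cos(\arg p-\theta)},\qquad
|qH_+|\le C\,\Omega(r)\,e^{-r|\pi-\sigma|\cos(\arg p-\theta_2)},
\end{equation}
where
\[
\Omega(r)=\kappa(r)\Big\{r^{2/3}\wt^{-1/6}(1+r|\sigma|)^{-1/6}
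+r^{1/3}\wt^{-5/6}(1+r|\sigma|)^{1/6}\Big\}.
\]
The second bound in (\ref{Jbounds}) holds for all $|\arg p|\le\frac12\pi$. When
$\chi=1$ we have $0<\arg p-\theta_2\le\arg(\pi-\sigma)$, and therefore
\begin{equation}\label{chibound}
|\chi qH_+|\le C\,\Omega(r)\,e^{-r\Re(\pi-\sigma)}\le C\,\Omega(r)\,e^{-\pi r/2}.
\end{equation}
With Lemma~\ref{lembound} and (\ref{yasy}) this shows that $F=\cO(p)$ at
infinity. As $p\to0$ the functions $Y_j$ and $H_+$ are bounded, and
$T_my_j=\cO(|p|^{4/3-2m})$. By Lemma~\ref{lemCH}, $F(b)$ is the right-hand side
of (\ref{exact}) plus a polynomial in $b^{-2}$ of degree less than $n$.

\emph{The integrals.} Put $\nu=|\sigma|+1/|b|$ and $t=\nu r=(1+\rho)|p/b|$. We
claim that
\begin{equation}\label{Omega}
\Omega(r)\le CM\,(t^{1/12}+t^{3/4}).
\end{equation}
By (\ref{Dsize}) we have $|b|\wt^2\ge1$. If $|w|\le2$, then $\nu\le C$ and
$M\asymp\nu^{-2/3}$ by (\ref{sigsize}). Also $\Omega(r)\le C(r^{1/12}+r^{2/3})$,
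and (\ref{Omega}) follows. If $|w|\ge2$, then $\nu\asymp\sigma\asymp w^2$ and
$M\asymp w^{R-2}$. The expression in braces in $\Omega$ is at most
$C|w|^{-3/2}t^{1/3}(1+t)^{1/6}$, and (\ref{kappa}) gives
$\kappa(r)\le C|w|^{R-1/2}(t^{-1/4}+t^{1/4})$. Multiplying these gives
(\ref{Omega}) again.

Now apply Lemma~\ref{lemI} with $(\gamma_1,\gamma_2)=(\frac1{12},\frac34)$. For
$J_1$ take $k=2n-2m$ and $\varrho=\rho$, using $E_m(r)=E_m(|b|)|p/b|^{-2m}$. For
$J_2$ take $k=2n$ and $\varrho=D$, which is allowed because $\rho\le D$. The
results are
\[
|I_n(J_1,\theta)|\le CME_m(|b|)\,n^{1/4}\,\frac{(2n-2m)!}{\rho^{2n-2m}},\qquad
|I_n(J_2,\theta_2)|\le CMn^{1/4}\,\frac{(2n)!}{D^{2n}} .
\]
Thus the right-hand side of (\ref{exact}) obeys (\ref{mainbound}).

\emph{The polynomial.} These bounds show that the polynomial consists of the
first $n$ terms of the asymptotic expansion of $F$. Take $m=0$, and fix a phase
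of $b$ for which $\chi=0$ and $j$ is locally constant. Then $F=Y_j$, and the
expansion is locally uniform in $w$. It may therefore be differentiated, and
(\ref{ode}) forces its coefficients to be (\ref{Gs}). For general $m$,
(\ref{yasy}) then identifies the coefficients as $G_{s,m}$. This proves the
theorem under our initial assumptions.

\emph{The remaining points.} With $n=m$ and $b$ fixed, the sum in
(\ref{expansion}) stays bounded as $w\to1$. Using $m$ different values of $b^2$,
we see that each $G_{s,m}$ with $s<m$ stays bounded. Being meromorphic, it has a
removable singularity. By (\ref{jchi}), every remaining pair $(b,w)$ is a limit
of pairs already treated that have the same $j$ and $\chi$. Hence
(\ref{mainbound}) extends by continuity, and (\ref{exact}) by dominated
convergence.
\end{proof}

Multiplying (\ref{mainbound}) by the factor in (\ref{Ydef}) gives
(\ref{introbound}). For large $|a|$ we also obtain a form that contains no
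parabolic cylinder functions.

\begin{corollary}\label{corG}
Let $|a|\ge4$ and $\Re w\ge0$, and define $b$ and $l$ by (\ref{reduce}). Then,
at $p=b$,
\begin{equation}\label{onevar}
W_R^{(0,3)}(a,2\sqrt a\,w)=-a^{-1}(2\sqrt a)^R\,(\cG+Ty),
\end{equation}
where $y$ is $y_1$, $y_{-1}$, $y_0-qh_+$ or $y_0-q^{-1}h_-$ for $l=0,1,-1,2$,
respectively. The functions $\cA$ and $\cB$ satisfy (\ref{ABm}), and for all
$n\ge1$
\begin{equation}\label{Gbound}
\Big|\cG-\sum_{s<n}G_{s,n}b^{-2s}\Big|\le Cn\,|a|^{2/3}\,\frac{(2n)!}{(\frac12\pi|a|)^{2n}} .
\end{equation}
\end{corollary}

\begin{proof}
Formula (\ref{onevar}) follows from (\ref{conn}) and (\ref{cramer}). In
(\ref{Gbound}) we may take $w\in Q$. The difference to be estimated is then
$\varepsilon_{n,n}+\chi qH_+-(T-T_n)y_j$. We have $D\ge\frac12\pi|b|>5$, and
both $M$ and $\Omega(|b|)$ are at most $C|b|^{2/3}$. The three terms are bounded
by means of (\ref{mainbound}), (\ref{chibound}) and (\ref{ABm}), respectively,
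using $e^{-x}\le(2n)!/x^{2n}$ for the second.
\end{proof}

\begin{remark}
For $l=0,1$, that is for $|\arg a|\le\pi$, formula (\ref{onevar}) has exactly
the form (\ref{dunster}). For $a>0$ the Airy expansions at the end of
\cite[Sect.~3]{NK} are expansions of multiples of $H_+$ and $H_--H_+$, and they
determine $A_s$ and $B_s$ through (\ref{cramer}). Thus $\sum A_sb^{-2s}$ and
$\sum B_sb^{-2s}$, with $b^2=-a^2$, are the expansions of
$4a^{4/3}\gamma_R\cA$ and $4a^{8/3}\gamma_R\cB$ in the notation of that paper.
In particular all our coefficients are elementary, and can be computed from the
recursions given there.
\end{remark}

\begin{remark}
Let $a>0$, $w>1$ and $m=0$. Then $b=ia$, and (\ref{exact}) and (\ref{Hdiff})
give
\[
\varepsilon_{n,0}=\frac{(-1)^{n-1}}{a^{2n-2}}\sqrt{\frac2\pi}\int_0^\infty
\frac{p^{2n-1}c(p)\,U(-p,2\sqrt p\,w)}{\Gamma(\frac12+p)\,(p^2+a^2)}\,dp .
\]
The integrand is positive, since the recessive solution has no zeros beyond the
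turning point. So successive remainders alternate in sign. In this case the
error has the sign of the first omitted term and is smaller in modulus.
\end{remark}

\section{Optimal truncation}\label{sec4}

We now choose the two indices.

\begin{theorem}\label{thmopt}
Let $|\arg b|\le\frac12\pi$, $w\in Q$ and $D\ge5$, and take
\begin{equation}\label{mn}
m=\left\lfloor\frac{\pi|b|D}{2(\pi|b|+\rho)}\right\rfloor,\qquad
n=m+\left\lfloor\frac{\rho D}{2(\pi|b|+\rho)}\right\rfloor .
\end{equation}
Then $|\varepsilon_{n,m}(b,w)|\le CMD^2e^{-D}$.
\end{theorem}

\begin{proof}
By (\ref{Dsize}) we have $2m\le\pi|b|$, $2n-2m\le\rho$ and $D-4<2n\le D$. For an
integer $k$ with $0\le k\le x$, Stirling's formula gives
$k!/x^k\le C(k+1)^{1/2}e^{-k}$. Apply this to the three quotients in
(\ref{mainbound}).
\end{proof}

The exponent is best possible at each $w$ outside the two curves on which
$\sigma$ is real.

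\begin{theorem}\label{thmsharp}
Fix $w\in Q$ with $\sigma$ not real. Then
\[
\lim_{r\to\infty}\frac1r\,\ln\ \inf_{n,m}\
\sup_{|b|=r,\ |\arg b|\le\pi/2}|\varepsilon_{n,m}(b,w)|=-d(w),
\]
where the infimum is over all $n\ge1$ and $0\le m\le n$.
\end{theorem}

\begin{proof}
In this proof constants may depend on $w$. The upper bound is
Theorem~\ref{thmopt}. For the lower bound, note that $\varepsilon_{n,m}$ has the
jumps found in the proof of Theorem~\ref{main}. The supremum is at least half
the modulus of any of these jumps at radius $r$.

Let $\Im\sigma<0$. On $\arg p=\theta_2$ we have
$0<\arg(\omega^{-1}X)<\frac23\pi$. By Theorem~\ref{thmAB}, $\cA\to\phi$ and
$\cB=\cO(1)$. Hence $|J_2|=|qTh_+|\asymp r^{1/2}e^{-r|\pi-\sigma|}$, whatever
$m$ and $n$ are.

Now let $\Im\sigma>0$, and put $b=re^{i(\theta_1-\pi)}$. The jump there is
\[
J_1=2\pi i\,b^{2/3}\Ai(X)\,(\alpha_m+\tau\beta_m),\qquad
\tau=\frac{\Ai'(X)}{b^{4/3}\Ai(X)}\sim-\frac{\zeta^{1/2}}b .
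\]
Since $b^{2/3}\Ai(X)\asymp r^{1/2}e^{-r|\sigma|}$, it suffices to show that for
large $r$ and all $m$
\begin{equation}\label{lower}
|\alpha_m+\tau\beta_m|\ge C^{-1}r^{-3}e^{-\pi r}.
\end{equation}

By (\ref{Delta}), $(\Delta-qT)h_+=0$ and
$(\Delta-qT)\Ai=-q^2(1+q)^{-1}T\Ai$. For $p=ix$ with $x>0$ we have
$\frac13\pi\le\arg X<\frac23\pi$, where $\Ai$ and $h_+$ have reciprocal
exponential factors. Solving these two equations for the coefficients of
$\Delta-qT$ therefore gives
\[
\Delta\cA=q\,(\phi+o(1)),\qquad \Delta\cB=\cO(q)\qquad(x\to\infty).
\]
Both are $\cO(x^{-1/4})$ as $x\to0$, by (\ref{AB0}). So Lemma~\ref{lemCH} shows
that (\ref{ABrem}) holds at this $w$, and for $m\ge1$
\[
\alpha_m=\frac{(-1)^{m+R}}{\pi b^{2m-2}}\int_0^\infty
\frac{x^{2m-1}e^{-\pi x}\,(\phi+o(1))}{x^2+b^2}\,dx .
\]
Let $x_m=2m/\pi$. The phase of $b$ is fixed and $|\arg b|<\frac12\pi$, so
uniformly in $r$
\[
\left|\frac{x_m^2+b^2}{x^2+b^2}-1\right|\le C\left|\frac{x_m^2}{x^2}-1\right| .
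\]
Consider the probability density proportional to $x^{2m-1}e^{-\pi x}$. With
respect to it, the right-hand side and the term $o(1)$ both tend to zero in mean
square as $m\to\infty$. Hence, as $m\to\infty$ and uniformly in $r$,
\begin{equation}\label{late}
|\alpha_m|\sim|\phi|\,\Lambda_m,\qquad \beta_m=\cO(\Lambda_m),\qquad
\Lambda_m=\frac{\Gamma(2m)}{\pi^{2m+1}r^{2m-2}\,|x_m^2+b^2|} .
\end{equation}
The inequality $(2m-3)!/(\pi r)^{2m-3}\ge e^{-\pi r}$ gives
$\Lambda_m\ge C^{-1}r^{-3}e^{-\pi r}$ for $m\ge2$ and $r\ge1$. As $\tau\to0$,
this proves (\ref{lower}) for all $m$ beyond some $m_0$.

Letting $r\to\infty$ in (\ref{late}) shows that
$|A_m|\sim|\phi|\Gamma(2m)\pi^{-2m-1}$, so $A_m\ne0$ for large $m$. For each of
the finitely many $m\le m_0$, it follows that $\alpha_m$ is asymptotic to a
nonzero multiple of an even power of $b$. On the other hand, $\tau\beta_m$ is
either asymptotic to a nonzero multiple of an odd power of $b$, or smaller than
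every power. The leading terms cannot cancel, and (\ref{lower}) holds for these
$m$ also.
\end{proof}

\begin{remark}
The growth of $A_m$ found in this proof shows that the expansion of $\cA$
diverges when $\Im\sigma>0$, and that $\pi$ cannot be replaced by a larger
number in (\ref{ABm}).
\end{remark}

\section{Laplace transforms of $W(a,\pm t)$ and $U(a,t)$}\label{sec5}

For complex $a\ne0$ consider
\[
L(\lambda)=\int_0^\infty e^{-\lambda t}V(t)\,dt\qquad(\Re\lambda>0)
\]
in the following two cases.
\begin{enumerate}
\item[(i)] $V$ is any solution of the homogeneous form of (\ref{weber}), for
instance $W(a,\pm t)$ when $a$ is real. Here we put $p=ae^{\pi i/2}$.
\item[(ii)] $V(t)=U(a,t)$. Here we put $p=a$.
\end{enumerate}
In both cases $V$ grows at most algebraically as $t\to+\infty$. We indicate the
value of $R$ by a superscript. Choose $\sqrt a$ so that $w=\lambda/\sqrt a$ has
$\Re w\ge0$. When $\Im w<0$ we use the conjugate forms of the preceding results,
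with $d(w)=d(\bar w)$. Formula (\ref{laplace}) below extends
\cite[Thms.~4.3, 5.2]{NK} to complex $a$, and is proved in the same way.

\begin{theorem}
In both cases $L$ extends to an entire function, and
\begin{equation}\label{laplace}
L(\lambda)=-a^{-1}V'(0)\,Y^{[0]}(p,w)-a^{-1/2}V(0)\,Y^{[1]}(p,w).
\end{equation}
Suppose that $D=|a|d(w)\ge5$. Write $p=be^{\pi il}$ with $b$ and $l$ restricted
as in (\ref{reduce}). In (\ref{laplace}) insert (\ref{conn}), (\ref{qdef}) and
(\ref{expansion}), with the indices (\ref{mn}), and omit the terms
$\varepsilon_{n,m}$. The resulting error in $L(\lambda)$ is at most
\begin{equation}\label{Lbound}
CD^2e^{-D}\,\frac{|V'(0)|+(|a|^{1/2}+|\lambda|)\,|V(0)|}{|\lambda^2-a|+|a|^{1/3}} .
\end{equation}
Here $D\asymp|a|+|\lambda|^2$, and the phases of $a$ and $\lambda$ are
unrestricted.
\end{theorem}

\begin{proof}
The differential equation for $V$ and two integrations by parts give
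\[
\pm\tfrac14L''=(a-\lambda^2)L+V'(0)+\lambda V(0),
\]
with the upper sign in case (i) and the lower sign in case (ii). In the variable
$w$ this is (\ref{ode}) with right-hand side $-a^{-1}V'(0)-a^{-1/2}V(0)w$. In
particular $L$ is entire. Both sides of (\ref{laplace}) are bounded at infinity
on the rays $\arg(\sqrt p\,w)=\frac14\pi\pm\frac18\pi$, which lie in
$\Re\lambda>0$. They are therefore equal, by the uniqueness in
Lemma~\ref{lemint}. The bound (\ref{Lbound}) follows from Theorem~\ref{thmopt},
applied with $R=0$ and $R=1$.
\end{proof}

\begin{remark}
In case (ii), \cite[Eqs.~12.2.6, 12.2.7]{DLMF} turn (\ref{laplace}) into
$L=\sqrt\pi\,(Y^{[0]}/c^{[0]}-Y^{[1]}/c^{[1]})$. By (\ref{Hdef}) and
(\ref{cramer}) the operator $T/c$ does not depend on $R$. Hence for
$|\arg a|\le\frac12\pi$ and $\Re w\ge0$ the Scorer terms cancel exactly, and
\[
\int_0^\infty e^{-\sqrt a\,wt}\,U(a,t)\,dt
=\sqrt\pi\left\{\frac{\cG^{[0]}(a,w)}{c^{[0]}(a)}-\frac{\cG^{[1]}(a,w)}{c^{[1]}(a)}\right\}.
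\]
With (\ref{Gbound}) this gives an expansion in elementary functions of $w$,
valid at $w=1$, with bounds at every order. It is a counterpart of
\cite[Thm.~5.3]{NK} for complex $a$.
\end{remark}

\end{document}
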